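\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ob}{\overline{\Omega}_0}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title[Classification of sharp critical thresholds]{On the pressureless damped Euler--Poisson equations with general non-local forces: Classification of sharp critical thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
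For the one-dimensional pressureless Euler--Poisson equations with linear damping and quadratic attraction, Carrillo, Choi and Zatorska found a pointwise condition on the data which is necessary and sufficient for global regularity. We allow any even $C^2$ potential, any continuous alignment weight and either sign of the Poisson force, and we determine exactly when there is a sharp threshold that is local in the velocity. With repulsion, the potential must be quadratic and the weight constant up to an explicit distance. With attraction, there is an infinite-dimensional family of explicit thresholds. For repulsive systems with monotone kernels in the overdamped regime, we give the exact threshold by a min--max formula. For convex confining potentials, we find the exact critical mass for global solutions with a vacuum boundary.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the one-dimensional pressureless Euler--Poisson system with damping, a pairwise force and velocity alignment,
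\begin{equation}\label{main}
\begin{aligned}
&\pa_t\rho+\pa_x(\rho u)=0,\\
&\pa_tu+u\pa_xu=-\gamma u-W'\star\rho+\psi\star(\rho u)-u\,\psi\star\rho,
\qquad W(x)=-k|x|+K(x),
\end{aligned}
\end{equation}
posed on $\Omega(t)=\{\rho(t,\cdot)>0\}$. Throughout, $\gamma\ge0$, $k\ne0$, $K\in C^2(\R)$ is even, and $\psi\in C(\R)$ is even and nonnegative. We call $K''$ and $\psi$ the \emph{kernels}. The Poisson force is repulsive for $k>0$ and attractive for $k<0$. The data are given on a bounded interval $\Omega_0=(x_-,x_+)$ and satisfy
\begin{equation}\label{data}
\rho_0\in C(\ob),\qquad \rho_0>0\ \text{in }\Omega_0,\qquad u_0\in C^1(\ob),\qquad \int_{\Omega_0}\rho_0\,dx=M,
\end{equation}
where the mass $M>0$ is a fixed parameter. Systems of this kind are monokinetic models of collective motion; see \cite{CCP}.

Critical thresholds for Euler--Poisson equations go back to Engelberg, Liu and Tadmor \cite{ELT}. Carrillo, Choi and Zatorska \cite{CCZ} treated \eqref{main} with $k=\gamma=1$, $K=x^2/2$ and $\psi=0$. Their Theorem 3.1 characterizes global regularity by a condition on $(\rho_0(x),\pa_xu_0(x))$ at each point. Bhatnagar and Liu \cite{BL} obtained sharp thresholds with damping and a constant background by phase plane analysis. For $W=0$ and $\gamma=0$, Carrillo, Choi, Tadmor and Tan \cite{CCTT} showed that $\pa_xu_0+\psi\star\rho_0\ge0$ is sharp for general bounded weights. After adding Poisson repulsion, they found a subcritical and a supercritical region separated by a gap, which was explored numerically in \cite{CCP}. Later work covers variable backgrounds \cite{BL2,CKKT}, alignment with a constant background \cite{BLT}, and both together \cite{LTW}. These papers replace the variable coefficients by upper and lower bounds, and a gap remains when the bounds differ. We ask for which forces the theorem of \cite{CCZ} has an analogue, and what takes its place for the others.

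The characteristics are defined by $\pa_t\eta(t,x)=u(t,\eta(t,x))$ and $\eta(0,x)=x$. We call $(\rho,u)$ a \emph{classical solution} on $[0,T)$ if $\eta$ and $\pa_t\eta$ are $C^1$ and $J:=\pa_x\eta>0$ on $[0,T)\times\ob$, if $\rho(t,\eta)J=\rho_0$, and if the velocity equation holds pointwise. A datum is \emph{subcritical} if its classical solution exists for all $t\ge0$, and \emph{supercritical} otherwise.

We now describe the results. Put
\begin{equation}\label{L}
b_0=\gamma+M\psi(0),\qquad c_0=MK''(0),\qquad
L=\begin{cases}\infty,& b_0^2\ge4c_0,\\[1mm]
\dfrac{2kM}{c_0}\Big(1+e^{\pi b_0/\sqrt{4c_0-b_0^2}}\Big),& b_0^2<4c_0.\end{cases}
\end{equation}
Section 2 contains the Lagrangian formulation. In Section 3 we consider all criteria of the form
\begin{equation}\label{local}
\pa_xu_0(x)\in I(x,\rho_0)\qquad\text{for every }x\in\ob,
\end{equation}
where the set $I(x,\rho_0)\subset\R$ may depend on the whole density in an arbitrary way. Our main result, Theorem \ref{thm:main}, lists the systems with a sharp threshold of this form. For $k>0$ they are exactly those whose kernels are constant on $(-L,L)$. For $k<0$ they are exactly those with
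\begin{equation}\label{rel}
MK''=\alpha(\gamma+M\psi)-\alpha^2
\end{equation}
on $\R$ for some $\alpha<0$, and here $\psi$ is arbitrary. In both cases the threshold is explicit. No convexity, growth or smallness condition is imposed. In particular, for non-constant $\psi$, no condition \eqref{local} closes the gap of \cite{CCTT} for the data \eqref{data}.

In Section 4 we close that gap, for nonincreasing $\psi$, by a condition that is non-local in $u_0$. Theorem \ref{thm:minmax} gives the exact threshold as a min--max over trial functions. It also covers $\psi=0$ and every bounded $K''$ that is nonincreasing in $|x|$ and satisfies $4MK''(0)\le\gamma^2$. For quadratic $K$ it reduces to Cases A and B of \cite{CCZ}. In both settings the monotonicity of the kernel cannot be dropped: without it, increasing $\pa_xu_0$ everywhere can cause blow-up.

Section 5 treats $k=1$, $\psi=0$ and convex confining potentials such as $K=|x|^p/p$, $p\ge2$, for every mass. Global solutions whose density vanishes at the boundary exist if and only if
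\[
M\le\frac{\gamma^2}{8\bar\rho(R)},
\]
where $\bar\rho$ is the equilibrium of unit mass and $[-R,R]$ is its support. Appendix A contains the local existence theory. For the kernels that fall outside both the list of Theorem \ref{thm:main} and the class of Section 4, we do not obtain a formula for the subcritical set.

\section{Lagrangian expressions of classical solutions}

Let $m(x)=\int_{x_-}^x\rho_0$ and $\Psi(x)=\int_0^x\psi$. A prime on a Lagrangian quantity is a time derivative. As in the first-order form of the Euler-alignment system \cite{Le}, the alignment force is a total time derivative, and \eqref{main} becomes
\begin{equation}\label{lag}
\begin{aligned}
\eta'(t,x)&=\omega(t,x)-\gamma\eta(t,x)-\int_{\Omega_0}\Psi(\eta(t,x)-\eta(t,y))\rho_0(y)\,dy,\\
\omega'(t,x)&=k(2m(x)-M)-\int_{\Omega_0}K'(\eta(t,x)-\eta(t,y))\rho_0(y)\,dy.
\end{aligned}
\end{equation}
The first equation defines $\omega$. By Theorem \ref{thm:A}, this system is locally well posed in both time directions, whatever the sign of $J$. With $N=\pa_x\omega$ we have
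\begin{equation}\label{JN}
J'=N-bJ,\qquad N'=2k\rho_0-cJ,\qquad J(0)=1,\quad N(0)=\pa_xu_0+\gamma+\psi\star\rho_0,
\end{equation}
where
\[
b=\gamma+\int_{\Omega_0}\psi(\eta(t,x)-\eta(t,y))\rho_0(y)\,dy,\qquad
c=\int_{\Omega_0}K''(\eta(t,x)-\eta(t,y))\rho_0(y)\,dy.
\]
For any $\alpha\in\R$, the quantity $Z=N-\alpha J$ satisfies
\begin{equation}\label{JZ}
J'=Z-(b-\alpha)J,\qquad Z'=2k\rho_0-\alpha Z+(\alpha b-\alpha^2-c)J.
\end{equation}
Translating the datum, or adding a constant to $u_0$, does not change $J$.

If $\min\rho_0>0$, we use $m\in[0,M]$ as the label and, following \cite{ELT,CCTT}, set $s=J/\rho_0$, $w=N/\rho_0$ and $z=Z/\rho_0$. Up to the two symmetries just mentioned, such data correspond bijectively to the points $P=(s,w)$ of
\[
\cX=C\big([0,M];(0,\infty)\times\R\big),
\]
which carries the uniform topology. The support has length $\int_0^Ms\,dm$, and \eqref{JN} reads
\begin{equation}\label{sw}
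(s,w)'=F(s,w):=\big(w-b[s]s,\ 2k-c[s]s\big),
\end{equation}
with $b[s](m)=\gamma+\int_0^M\psi(\int_n^ms)\,dn$ and $c[s](m)=\int_0^MK''(\int_n^ms)\,dn$. Classical solutions define a continuous local flow $\Phi_t$ on $\cX$. We write $\cG\subset\cX$ for the set of subcritical data.

Given a solution and a label $m$, the \emph{planar system at $m$} is the affine system $\hat s'=\hat w-b(t,m)\hat s$, $\hat w'=2k-c(t,m)\hat s$, with arbitrary initial values. A \emph{thin perturbation} of $P$ at $m$ by $\xi\in\R^2$ is a sequence $P_j=P+\chi_j\xi\in\cX$, where $\chi_j$ is continuous, $0\le\chi_j\le1$, $\chi_j(m)=1$, and the supports shrink to $m$.

\begin{proposition}\label{prop:thin}
Suppose that the solution of \eqref{lag} for $P$ exists on a compact time interval containing $0$. Then so does the solution for $P_j$ when $j$ is large. Uniformly on that interval, $(s_j,w_j)$ is within $o(1)$ of $(s,w)$ outside $\operatorname{supp}\chi_j$. At $n\in\operatorname{supp}\chi_j$ it is within $o(1)$ of the solution of the planar system at $m$ starting from $P(m)+\chi_j(n)\xi$.
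\end{proposition}

\begin{proof}
In the mass label, \eqref{lag} is a locally Lipschitz equation in $C([0,M])^2$ that does not depend on the datum. By the symmetries we may take its initial value to be $n\mapsto\int_0^nP_j$, and these functions converge uniformly. Hence $(b_j,c_j)\to(b,c)$ uniformly, and the claim follows from \eqref{sw}.
\end{proof}

\begin{proposition}\label{prop:horizon}
Let $k>0$, let the kernels be bounded, and suppose that $MK''\le\alpha(\gamma+M\psi)-\alpha^2$ on $\R$ for some $\alpha\ge0$. If a solution of a planar system has $s>0$ and $z=w-\alpha s\ge0$ at some time, then $s>0$ and $z>0$ at all later times. A datum in $\cX$ is subcritical if and only if $s>0$ on $[0,T_*]\times[0,M]$, where
\[
T_*=\frac1{2k}\max\big\{0,-\min_m z(0,m)\big\}.
\]
In particular, $\cG$ is open.
\end{proposition}

\begin{proof}
By \eqref{JZ}, $z'\ge2k-\alpha z$ while $s>0$, and $s'\ge-(b-\alpha)s$ while $z\ge0$. This gives the first claim. It also shows that $z\ge0$ at time $T_*$ if $s$ is positive until then. Openness follows from continuous dependence on $[0,T_*+1]$.
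\end{proof}

We next freeze the kernels at their values at the origin. Let $G$ solve $G''+b_0G'+c_0G=0$ with $G(0)=0$ and $G'(0)=1$. For $(b,c)=(b_0,c_0)$, the solution of \eqref{JN} is
\begin{equation}\label{J0}
J^0(t,x)=G'(t)+\big(\pa_xu_0+\gamma+\psi\star\rho_0\big)(x)\,G(t)+2k\rho_0(x)\int_0^tG(\tau)\,d\tau.
\end{equation}
For the system of \cite{CCZ} this is the Jacobian computed there. Apart from borderline cases, their threshold is the condition
\begin{equation}\label{CCZ}
J^0>0\quad\text{on }[0,\infty)\times\ob
\end{equation}
with $t$ eliminated. Let $\Sigma$ be the convex set of initial values for which the planar system with coefficients $(b_0,c_0)$ keeps $s>0$ for all $t\ge0$. On $\cX$, condition \eqref{CCZ} says that $P$ takes its values in $\Sigma$. There are three cases.

\smallskip\noindent$\bullet$ {\bf Case I} ($k>0$, $b_0^2\ge4c_0$). Apply Proposition \ref{prop:horizon} to the frozen kernels, with $\alpha$ the larger root of $\alpha^2-b_0\alpha+c_0$. It shows that $\Sigma$ is open and contains $\{s>0,\ w\ge\alpha s\}$.

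\smallskip\noindent$\bullet$ {\bf Case II} ($k>0$, $b_0^2<4c_0$). With $s_e=2k/c_0$ and $\tau=2\pi/\sqrt{4c_0-b_0^2}$, every solution satisfies
\[
s(t+\tau)-s_e=-e^{-b_0\tau/2}\big(s(t)-s_e\big).
\]
Positivity on $[0,2\tau]$ therefore implies positivity on $[0,\infty)$, so $\Sigma$ is open. Also, $s(\tau)>0$ is equivalent to $s(0)<L/M$. If $s_e\le s(0)<L/M$ and $s'(0)=0$, then $s(\tau)$ is the minimum of $s$, so these values belong to $\Sigma$. (This bound on $s$ also appears in \cite{CKKT}.)

\smallskip\noindent$\bullet$ {\bf Case III} ($k<0$). If $c_0\ge0$, then $w'\le2k$ and $s'\le w$ while $s>0$, so $\Sigma$ is empty. If $c_0<0$, Proposition \ref{prop:explicit} below gives $\Sigma=\{s>0,\ w\ge\alpha s+2k/\alpha\}$, with $\alpha$ the negative root of $\alpha^2-b_0\alpha+c_0$.

\smallskip
In every case,
\begin{equation}\label{supS}
L=M\sup\{s:(s,w)\in\Sigma\}\qquad\text{whenever }\Sigma\ne\emptyset.
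\end{equation}

\section{Sharp critical thresholds}

\begin{definition}\label{def}
A \emph{sharp region} is a nonempty open set $\cO\subset\cX$ of subcritical data, each of whose boundary points in $\cX$ is a limit of supercritical data. It is \emph{local} if it is described by a condition \eqref{local}; equivalently, if there are sets $I(m,s)\subset\R$ such that
\[
(s,w)\in\cO\iff w(m)\in I(m,s)\ \text{ for all }m\in[0,M].
\]
We say that \eqref{main} has a \emph{sharp local threshold} if it has a local sharp region.
\end{definition}

A sharp region is a union of components of the interior of $\cG$, and this interior is invariant under $\Phi_t$. Hence:
\begin{itemize}
\item[(P1)] a connected open subset of $\cG$ that meets $\cO$ is contained in $\cO$;
\item[(P2)] $\cO$ and $\cX\setminus\cO$ are invariant under $\Phi_t$, for $t$ of either sign.
\end{itemize}
For a local sharp region we always take $I(m,s)=\{w(m):(s,w)\in\cO\}$. The set $\{(m,s,y):y\in I(m,s)\}$ is then open.

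We begin with the kernels for which the equation for $Z$ closes. A relation between the alignment weight and the Hessian of the potential also occurs in the anticipation models of \cite{ST}.

\begin{proposition}\label{prop:explicit}
Suppose that \eqref{rel} holds on $\R$. If $k<0$ and $\alpha<0$, a datum is subcritical if and only if
\begin{equation}\label{attr}
\pa_xu_0+\psi\star\rho_0+\gamma-\alpha\ge\frac{2k}{\alpha}\rho_0\quad\text{on }\ob.
\end{equation}
If $k>0$ and $\alpha>0$, every datum with $Z(0,\cdot)\ge0$ is subcritical.
\end{proposition}

\begin{proof}
Now $c=\alpha b-\alpha^2$, so \eqref{JZ} gives
\begin{equation}\label{Zexp}
Z(t)=\frac{2k\rho_0}{\alpha}+\Big(Z(0)-\frac{2k\rho_0}{\alpha}\Big)e^{-\alpha t}.
\end{equation}
Under either sufficient condition $Z\ge0$ for all $t\ge0$. Then $J>0$ and $J'\le Z+|\alpha|J$. The support stays bounded on bounded time intervals, so the solution is global. If $k,\alpha<0$ and \eqref{attr} fails at $x$, then $Z(t,x)\to-\infty$ and $J'\le Z$ while $J>0$. Thus $J(\cdot,x)$ cannot stay positive.
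\end{proof}

The next proposition is the main step. It shows that locality forces \eqref{rel}, without any regularity assumption on the threshold.

\begin{proposition}\label{prop:rigid}
Let $\cO$ be a local sharp region, $(s^0,w^0)\in\cO$, $m\in[0,M)$ and $D=\int_m^Ms^0$. Suppose that the kernels are not both constant on $[0,D]$. Then there is a unique $\alpha$ such that \eqref{rel} holds on $[0,D]$. It is nonzero, and the component of $I(m,s^0)$ containing $w^0(m)$ is
\[
\big(\alpha s^0(m)+2k/\alpha,\ \infty\big).
\]
\end{proposition}

\begin{proof}
Choose $\eps>0$ such that $(s,w)\in\cO$ whenever $s\in B:=\{\|s-s^0\|_\infty<\eps\}$ and $\|w-w^0\|_\infty<\eps$. For $s\in B$ and $n\in[0,M]$, let $(\sigma_-(n,s),\sigma_+(n,s))$ be the component of $I(n,s)$ containing $w^0(n)$. Then $\sigma_-\le w^0-\eps$ and $\sigma_+\ge w^0+\eps$. By openness, $\sigma_-$ is upper and $\sigma_+$ is lower semicontinuous in $(n,s)$.

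\smallskip\noindent$\bullet$ {\bf Step 1} (Locality in the density). We claim that $\sigma_\pm(n,s)$ depend on $s\in B$ only through $s(n)$. For a closed interval $A\subset[0,M]$, put
\[
\mathcal V=\Big\{(s,w):s\in B,\ \sup_{[0,M]\setminus A}|w-w^0|<\eps\Big\},\qquad\mathcal Z=\mathcal V\setminus\cO.
\]
The set $\mathcal V$ is open and convex, and $\mathcal Z$ is closed in it. Let $h\in C([0,M])$ vanish on $A$. In $\mathcal V$ the conditions at labels outside $A$ hold automatically. So, by locality, translations by multiples of $(0,h)$ preserve $\mathcal Z$ within $\mathcal V$. Fix $P\in\mathcal Z$ and a small $\lambda>0$. For small $|t|$, property (P2) shows that $\mathcal Z$ contains
\begin{align*}
\Phi_{-t}\Big(\Phi_t\big(P+(0,\lambda h)\big)-(0,\lambda h)\Big)
&=P+t\big[F(P+(0,\lambda h))-F(P)\big]+o(t)\\
&=P+t\lambda(h,0)+o(t).
\end{align*}
By the flow-invariance theorem, Proposition \ref{prop:brezis}, translations by multiples of $(h,0)$ also preserve $\mathcal Z$ within $\mathcal V$. Hence, for $P\in\mathcal V$, membership in $\cO$ depends only on $P|_A$.

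Now let $s,\tilde s\in B$ with $s(n)=\tilde s(n)$, and let $\sigma_-(n,s)<y<\sigma_+(n,s)$. Take a small neighbourhood $A$ of $n$. Choose $s^1\in B$ equal to $\tilde s$ on $A$ and uniformly close to $s$. Put $w=w^0+(y-w^0(n))\chi$, where $0\le\chi\le1$, $\chi(n)=1$ and $\operatorname{supp}\chi\subset A$. By semicontinuity, $(s^1,w)\in\cO$ if $A$ and $\|s^1-s\|_\infty$ are small enough. Therefore $(\tilde s,w)\in\cO$ and $y\in I(n,\tilde s)$. Exchanging $s$ and $\tilde s$ proves the claim.

\smallskip\noindent$\bullet$ {\bf Step 2} (Tangency). Put $r_0=s^0(m)$, and write $\sigma(r)=\sigma_-(m,s)$ when $s\in B$ and $s(m)=r$. Let
\[
\mathcal U=\{(b[s](m),c[s](m)):s\in B\}.
\]
Suppose that $\varphi\in C^1$ touches $\sigma$ from above at $r$, meaning that $\sigma\le\varphi$ near $r$ with equality at $r$. We claim that
\begin{equation}\label{tangent}
2k-cr=\varphi'(r)\big(\sigma(r)-br\big)\qquad\text{for all }(b,c)\in\mathcal U.
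\end{equation}
Changing $s$ on a short interval changes $(b,c)$ by arbitrarily little. So we may assume that $(b,c)$ comes from some $s\in B$ with $s(m)=r$.

Let $P_j$ be a thin perturbation of $(s,w^0)$ at $m$ by $(0,\sigma(r)-w^0(m))$. Since $\sigma(r)\notin I(m,s)$, we have $P_j\notin\cO$. There is $t_0>0$ such that, for $|t|\le t_0$ and large $j$, the point $(s_j(t),w_j(t))=\Phi_t(P_j)$ is defined, $s_j(t)\in B$, and $\|w_j(t)-w_j(0)\|_\infty<\eps$. Fix such a $t$. By (P2) and locality, there is a label $n_j$ with $w_j(t,n_j)\notin I(n_j,s_j(t))$. Since $w_j(t)<w^0+\eps$, this forces
\[
w_j(t,n_j)\le\sigma_-(n_j,s_j(t)),\qquad n_j\in\operatorname{supp}\chi_j.
\]
By Step 1, we may replace $s_j(t)$ on the right by $s^0$ plus the constant $s_j(t,n_j)-s^0(n_j)$. Along a subsequence, $w_j(0,n_j)\to y_t\in[\sigma(r),w^0(m)]$. Let $(\hat s,\hat w)$ solve the planar system at $m$ with initial value $(r,y_t)$. For small $t$, Proposition \ref{prop:thin} and upper semicontinuity give $\hat w(t)\le\sigma(\hat s(t))\le\varphi(\hat s(t))$. Expanding as $t\to0$, we get
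\[
y_t-\sigma(r)+t\big[2k-cr-\varphi'(r)(y_t-br)\big]\le o(|t|).
\]
Since $y_t\ge\sigma(r)$, we first obtain $y_t\to\sigma(r)$. Using both signs of $t$ then gives \eqref{tangent}.

\smallskip\noindent$\bullet$ {\bf Step 3} (Finiteness). Suppose that $\sigma(r_0)=-\infty$. Then, for every $y>0$, thin perturbations of $(s^0,w^0)$ at $m$ by $(0,-y)$ eventually lie in $\cO$. At a small fixed time $t>0$, however, the corresponding $\hat s(t)$ is an affine function of $y$ with negative slope. It is negative for large $y$, which contradicts Proposition \ref{prop:thin}. So $\sigma(r_0)$ is finite.

\smallskip\noindent$\bullet$ {\bf Step 4} (Conclusion). Let $x$ be the point with label $m$ in the datum $(s^0,w^0)$. Add to its density a small $f\in C_c((x,x+D))$ of mean zero. The new $s$ lies in $B$, and $(b,c)$ at $m$ changes by $\int(\psi,K'')(y-x)f(y)\,dy$. Hence, if a linear combination of $b$ and $c$ is constant on $\mathcal U$, the same combination of $\psi$ and $K''$ is constant on $[0,D]$. In particular, $\mathcal U$ has at least two points.

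The function $\sigma$ is upper semicontinuous, bounded above, and finite at $r_0$. Given $\alpha\in\R$, we can therefore choose $\lambda$ so large that, for all $|r_1-r_0|\le\eps/8$, the function
\[
r\mapsto\sigma(r)-\alpha r-\lambda(r-r_1)^2,\qquad|r-r_0|\le\eps/2,
\]
attains a finite maximum at an interior point. So touching functions exist. By \eqref{tangent}, $\mathcal U$ lies on a line $c=\alpha b+\mathrm{const}$, whose slope we now call $\alpha$, and every touching function has slope $\alpha$ at its contact point. With this $\alpha$, the maximum above must be attained at $r_1$. Thus $\zeta(r)=\sigma(r)-\alpha r$ is finite near $r_0$ and satisfies $|\zeta(r)-\zeta(r_1)|\le\lambda(r-r_1)^2$ there. Hence $\zeta$ is constant near $r_0$.

Now \eqref{tangent} reads $2k-cr=\alpha(\alpha r+\zeta-br)$ for all $r$ near $r_0$. It follows that $\alpha\zeta=2k$ and that $c=\alpha b-\alpha^2$ on $\mathcal U$. So $\alpha\ne0$ and $K''-\alpha\psi$ is constant on $[0,D]$.

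To identify the constant, let $x$ be as above and also allow $f$ to be supported anywhere in $\Omega_0$, with mean zero on each side of $x$. Then $K''-\alpha\psi$ is constant on all the distances that enter $b$ and $c$ at $m$. The identity $c-\alpha b=-\alpha^2$ is now exactly \eqref{rel}. The weight $\psi$ is not constant on $[0,D]$, so $\alpha$ is unique.

Finally, if $\sigma_+(m,s^0)$ were finite, Steps 2 and 4 with the inequalities reversed would give $\sigma_+(m,s^0)=\alpha r_0+2k/\alpha=\sigma_-(m,s^0)$. This is impossible.
\end{proof}

We can now state the classification.

\begin{theorem}\label{thm:main}
Let $k\ne0$, $\gamma\ge0$ and $M>0$, let $K\in C^2(\R)$ and $0\le\psi\in C(\R)$ be even, and define $b_0,c_0,L$ by \eqref{L}.

\smallskip\noindent{\bf Case I:} If $k>0$ and $b_0^2\ge4c_0$, then \eqref{main} has a sharp local threshold if and only if $K''$ and $\psi$ are constant on $\R$. A datum is then subcritical if and only if \eqref{CCZ} holds.

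\smallskip\noindent{\bf Case II:} If $k>0$ and $b_0^2<4c_0$, then \eqref{main} has a sharp local threshold if and only if $K''$ and $\psi$ are constant on $[-L,L]$. The only local sharp region is then the one given by \eqref{CCZ}.

\smallskip\noindent{\bf Case III:} If $k<0$, then \eqref{main} has a sharp local threshold if and only if \eqref{rel} holds on $\R$ for some $\alpha<0$. A datum is then subcritical if and only if \eqref{attr} holds.
\end{theorem}

\begin{proof}
$\bullet$ {\bf Step 1} (Sufficiency). In Case III, Proposition \ref{prop:explicit} shows that the interior of $\cG$ is $\{w>\alpha s+2k/\alpha\}$, which is a local sharp region.

Let $k>0$ and let the kernels be constant on $(-L,L)$. The set $\cO_0$ of data with values in $\Sigma$ is nonempty, open, convex and local. For $P\in\overline{\cO_0}$, the solution with frozen kernels has $0\le s\le L/M$ by \eqref{supS}. Its support has length at most $L$, so it is the true solution of \eqref{lag}. Hence $\overline{\cO_0}\cap\cG=\cO_0$, and $\cO_0$ is sharp. In Case I we have $J=J^0$ for all data.

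\smallskip
For the converse, let $\cO$ be a local sharp region and put $D_*=\sup\{\int_0^Ms:(s,w)\in\cO\}$.

\smallskip\noindent$\bullet$ {\bf Step 2} (Kernels constant on $[0,D_*)$). All orbits in $\cO$ then have coefficients $(b_0,c_0)$, so the elements of $\cO$ take values in the interior $\Sigma^\circ$. We claim that $D_*\ge L$, and may assume $D_*<\infty$.

Let $\Delta$ be the convex set of initial values for which the frozen planar system keeps $s\le D_*/M$ for all $t\ge0$. The mean $\bar P=M^{-1}\int_0^MP$ evolves by this system. Therefore
\[
\{P\in\cX:\ P([0,M])\subset\Sigma^\circ,\ \bar P\in\Delta^\circ\}
\]
is a convex open subset of $\cG$ containing $\cO$. By (P1) it equals $\cO$. The constant data in $\cO$ thus form the nonempty convex open set $\Lambda=\Sigma^\circ\cap\Delta^\circ$.

Let $(r,y)\in\Lambda$ and $(r,\tilde y)\in\Sigma^\circ$. At any label, thin perturbations of $(r,y)$ by $(0,\tilde y-y)$ eventually lie in $\cO$. By locality, $(r,\tilde y)\in\Lambda$. Hence $\Lambda=\Sigma^\circ\cap\{r_1<s<r_2\}$ with $r_2\le D_*/M$. If $r_2<L/M$, then by \eqref{supS} the line $s=r_2$ meets $\Sigma^\circ$ in an open interval. At a point of it with $w\ne b_0r_2$, an orbit crosses the boundary of $\Lambda$, contrary to (P2). So $D_*\ge L$.

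For $k>0$ this is the required condition, and $\cO=\cO_0$ by (P1). For $k<0$, the fact that $\Sigma\ne\emptyset$ gives $c_0<0$ and $L=\infty$. Then \eqref{rel} holds with the negative root of $\alpha^2-b_0\alpha+c_0$.

\smallskip\noindent$\bullet$ {\bf Step 3} (Kernels not both constant on $[0,D_1]$, with $D_1<D_*$). We show that \eqref{rel} holds on $\R$ with $k<0$ and $\alpha<0$, which finishes the proof. By Proposition \ref{prop:rigid} at $m=0$, relation \eqref{rel} holds on $[0,D_*)$ with a single $\alpha\ne0$. So \eqref{Zexp} holds along all orbits in $\cO$.

Fix $P\in\cO$ whose support is longer than $D_1$. Proposition \ref{prop:rigid} applies at all labels in some interval $[0,m_1]$. Hence
\begin{equation}\label{up}
P+(0,y\chi)\in\cO\quad\text{for all $y>0$ and all continuous $\chi\ge0$ supported in $[0,m_1]$.}
\end{equation}
If $D_*<\infty$, then $b$ is bounded on $\cO$. By \eqref{JZ} and \eqref{Zexp}, the solutions starting from \eqref{up} satisfy $s(1,m)\ge y\chi(m)/C-C$. For large $y$ their supports become longer than $D_*$, a contradiction. So $D_*=\infty$.

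Suppose that $k/\alpha<0$. Choose $t_0>0$ small, so that $\Phi_t(P)$ has support longer than $D_1$ for $-t_0\le t\le0$. Then choose $y$ so large that the planar solution at the label $0$ starting from $P(0)+(0,y)$ has $\hat s(-t_0)<0$. Let $\delta>0$ be small. Follow a thin perturbation of $P$ at $0$ by $(0,y)$ backwards, until $\min s$ first equals $\delta$. For large $j$, \eqref{up}, (P2) and Proposition \ref{prop:thin} give an element of $\cO$ and a label $m$ near $0$ with $s(m)=\delta$ and $\int_m^Ms>D_1$. Since $k/\alpha>2k/\alpha$, Proposition \ref{prop:rigid} then gives an element of $\cO$ with $s(m)=\delta$ and $z(m)=k/\alpha$. At this label, \eqref{Zexp} yields
\[
s'\le\frac{k}{2\alpha}+|\alpha|s
\]
on a time interval independent of $\delta$. For small $\delta$ this makes $s$ vanish, a contradiction.

Suppose that $k>0$ and $\alpha>0$. The convex open set $\{z>0\}$ lies in $\cG$ by Proposition \ref{prop:explicit}, and every orbit in $\cO$ enters it by \eqref{Zexp}. By (P1) it is contained in $\cO$. But Proposition \ref{prop:rigid} excludes the value $z=2k/\alpha$ at the label $0$ when the support is longer than $D_1$. This contradiction leaves only $k<0$ and $\alpha<0$.
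\end{proof}

\begin{remark}\label{rem:germ}
Criteria that also involve $u_0(x)$, or the whole germ of $u_0$ at $x$, give nothing more. Suppose that $\cG$ has interior points. Suppose also that a datum is subcritical whenever its velocity agrees, near each point, with some subcritical velocity for the same density. Then $\cO=\operatorname{int}\cG$ is a local sharp region. Indeed, let $w(n)\in I(n,s)$ for all $n$. After small modifications there are finitely many $(s,w^i)\in\cO$ with $w^i=w$ on the members of an open cover of $[0,M]$. Adding one small perturbation to all of them shows that a ball around $(s,w)$ lies in $\cG$.

If \eqref{lag} is solvable for all $t\ge0$, as in Sections 4 and 5, it is enough to assume this property for smooth data. The same argument then shows that the smooth data in the ball are subcritical. By density, $s\ge0$ for all solutions starting in the ball. A zero of $s$ is impossible, because a small thin perturbation would make $s$ negative.
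\end{remark}

\section{Sharp non-local thresholds}

In this section $k>0$, the kernels are bounded, and $b_0^2\ge4c_0$. Let $a\le\beta$ be the roots of $\alpha^2-b_0\alpha+c_0$. Then $G(t)=\int_0^te^{-a(t-\tau)-\beta\tau}d\tau$ is positive for $t>0$. We consider kernels such that
\begin{equation}\label{mono}
\psi\ \text{ and }\ K''-a\psi\ \text{ are nonincreasing on }[0,\infty).
\end{equation}
If $K=0$, then $a=0$, and every nonincreasing weight is allowed for all $M$ and $\gamma$. If $\psi=0$ and $4MK''(0)\le\gamma^2$, examples are $W=e^{-|x|}$, $W=e^{-|x|}+x^2/2$ and $W=-|x|+2\sqrt{1+x^2}$.

Put $g_1=\psi(0)-\psi$ and $g_2=K''(0)-K''-ag_1$, and define
\[
\cT[S](t,x)=\int_0^tS(\tau,x)\int_{\Omega_0}\Big(e^{-\beta(t-\tau)}g_1+G(t-\tau)g_2\Big)\Big(\int_y^xS(\tau,\xi)\,d\xi\Big)\rho_0(y)\,dy\,d\tau,
\]
where $g_1$ and $g_2$ are evaluated at the innermost integral. For $\alpha=a$, system \eqref{JZ} reads
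\[
J'+\beta J=Z+(g_1\star\rho)(\eta)\,J,\qquad Z'+aZ=2k\rho_0+(g_2\star\rho)(\eta)\,J,
\]
with $\rho(t)$ the push-forward of $\rho_0$ by $\eta(t)$. Duhamel's formula gives
\begin{equation}\label{duh}
J=J^0+\cT[J].
\end{equation}
Under \eqref{mono}, the functions $g_i$ are nonnegative and nondecreasing in $|x|$. So $0\le S\le\tilde S$ on $[0,t]$ implies $0\le\cT[S]\le\cT[\tilde S]$ on $[0,t]$. Moreover, $Mg_2=a(\gamma+M\psi)-a^2-MK''$, so Proposition \ref{prop:horizon} applies with $\alpha=\max\{a,0\}$.

\begin{proposition}\label{prop:comp}
Assume \eqref{mono}. Let $S\ge0$ and $\tilde S$ be bounded and measurable on $[0,T]\times\ob$, and continuous in $t$ uniformly in $x$. If $\tilde S-\cT[\tilde S]\ge S-\cT[S]+\delta G$ for some $\delta>0$, then $\tilde S\ge S+\delta G$.
\end{proposition}

\begin{proof}
We have $\tilde S\ge S$ at $t=0$. Let $[0,t_1]$ be the largest interval on which $\tilde S\ge S$. By monotonicity, $\tilde S\ge S+\delta G$ there. By continuity, this rules out $0<t_1<T$. Finally, $\cT[\tilde S]-\cT[S]\ge-o(t)$ uniformly as $t\to0$, while $G(t)\sim t$. Hence $t_1>0$.
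\end{proof}

For a trial function $S$, define the quotient
\[
\mathcal R[S]=\frac{S-\cT[S]-J^0}{G},\qquad t>0.
\]
It involves only $S$ and the initial data. The resulting formula is of Collatz--Wielandt type.

\begin{theorem}\label{thm:minmax}
Assume \eqref{mono}. For every datum \eqref{data},
\begin{equation}\label{Theta}
\Theta(\rho_0,u_0):=\inf_{S}\ \sup_{t>0,\ x\in\ob}\mathcal R[S]\ =\ \sup_{T,\,S}\ \inf_{0<t\le T,\ x\in\ob}\mathcal R[S],
\end{equation}
and this number is finite. On the left, $S\ge0$ is continuous on $[0,\infty)\times\ob$. On the right, $T>0$, and $S\ge0$ is continuous on $[0,T]\times\ob$ and has a zero. Moreover:
\begin{itemize}
\item[(i)] The datum is subcritical if $\Theta<0$ and supercritical if $\Theta>0$. If $\min\rho_0>0$, it is subcritical if and only if $\Theta<0$.
\item[(ii)] If $(\rho_0,u_0)$ is subcritical and $\pa_x\tilde u_0\ge\pa_xu_0$, then $(\rho_0,\tilde u_0)$ is subcritical.
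\item[(iii)] Let $\min\rho_0>0$, $S_0=0$ and $S_{n+1}=\max\{0,J^0+\cT[S_n]\}$. The datum is subcritical if and only if $S_n>0$ on $[0,T_*]\times\ob$ for some $n$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $J_\theta$ be the Jacobian for the velocity $u_0+\theta x$, and call $\theta$ subcritical if this datum is. By \eqref{J0} and \eqref{duh}, $\mathcal R[J_\theta]\equiv\theta$. So $\Theta\le\theta$ whenever $\theta$ is subcritical. If $\theta>\Theta$, some $S\ge0$ has $\mathcal R[S]\le\theta-\delta$ with $\delta>0$. Proposition \ref{prop:comp} gives $J_\theta\ge S+\delta G>0$ for $t>0$, so $\theta$ is subcritical.

Since $J^0\ge Z(0)G$ with $\alpha=a$, the choice $S=0$ shows that $\Theta<\infty$. Since $b$ and $c$ are bounded independently of $\theta$, \eqref{JN} shows that very negative $\theta$ are supercritical. Thus $\Theta>-\infty$. If $\min\rho_0>0$, the subcritical $\theta$ form an open set by Proposition \ref{prop:horizon}, and this set must be $(\Theta,\infty)$. This proves (i).

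Let $S$ be admissible on the right of \eqref{Theta}, and let $\theta<\inf\mathcal R[S]$. If $\theta$ were subcritical, Proposition \ref{prop:comp} would give $S\ge J_\theta>0$, which is false. So $\theta\le\Theta$. Conversely, for $\theta<\Theta$ the function $J_\theta$, up to the time of its first zero, is admissible. This proves the equality in \eqref{Theta}.

For (ii), Proposition \ref{prop:comp} shows that the Jacobian for $\tilde u_0+\delta x$ is at least $J$, and we let $\delta\to0$.

For (iii), induction gives $S_n\le S_{n+1}\le J$ as long as $J\ge0$. With Proposition \ref{prop:horizon}, this proves sufficiency. If the datum is subcritical, then $S=\lim S_n$ satisfies $S=\max\{0,J^0+\cT[S]\}$. Proposition \ref{prop:comp} gives $S\ge J_{-\delta}>0$ for small $\delta$. The increasing open sets $\{S_n>0\}$ therefore cover the compact set $[0,T_*]\times\ob$.
\end{proof}

\begin{remark}
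For constant kernels $\cT=0$, the infimum is attained at $S=0$, and we recover the threshold \eqref{CCZ}. In general, $n=1$ in (iii) is the sufficient condition obtained by freezing the kernels at the origin. For $K=0$ or $\psi=0$, this is the comparison with the largest coefficient used in \cite{CCTT,CKKT}. The condition $n=2$ is already strictly better if $g_1+g_2>0$ on $(0,\infty)$. Indeed, $J^0\ge0$ then implies $\cT[J^0]>0$ for $t>0$, so it covers the boundary of the earlier region.
\end{remark}

Property (ii) says that, along any family $u_0+\theta\phi$ with $\phi$ increasing, there is at most one transition from blow-up to global existence. In the two basic settings it characterizes the monotone kernels.

\begin{theorem}\label{thm:converse}
Let $k>0$ and let the kernels be bounded and locally Lipschitz. Suppose that either
\begin{itemize}
\item[(a)] $\psi$ is constant and $4M\sup K''\le b_0^2$, and put $f=K''$; or
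\item[(b)] $K=0$, and put $f=\psi$.
\end{itemize}
Then property {\rm(ii)} of Theorem \ref{thm:minmax} holds for all data if and only if $f$ is nonincreasing on $[0,\infty)$.
\end{theorem}

\begin{proof}
Sufficiency is part of Theorem \ref{thm:minmax}. Proposition \ref{prop:horizon} applies with $\alpha=b_0/2$ in (a) and with $\alpha=0$ in (b). We define $z$ using this $\alpha$.

Suppose that $f(x_1)<f(x_2)$ with $0<x_1<x_2$. Take $\Omega_0=(0,x_2+1)$ and a nondecreasing $\phi\in C^1$ which vanishes near $0$ and equals $1$ for $x\ge x_1$. Choose a continuous $\rho_0>0$ on $\ob$, of mass $M$, so close in $L^1$ to a multiple of the indicator of $[x_1,x_2]$ that $\int f'\phi\rho_0>0$. Choose $u_0$ with $z(0,\cdot)>0$. Let $P$ and $\tilde P$ correspond to $u_0$ and $u_0+\phi$; they agree near the label $0$. At that label, dominated convergence shows that $\tilde c-c$ in (a), or $\tilde b-b$ in (b), equals $t\int f'\phi\rho_0+o(t)$. It is thus positive on some interval $(0,T]$.

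Let $(\tilde s,\tilde z)$ solve the planar system of $\tilde P$ at the label $0$, with value $(0,0)$ at time $T$. For small $T$ we have $\tilde s(t)=k(T-t)^2(1+O(T))>0$ on $[0,T)$. Let $(s,z)$ solve the planar system of $P$ with the same value at time $0$. By \eqref{JZ}, the difference $(s-\tilde s,z-\tilde z)$ solves a linear system with nonnegative off-diagonal coefficients. Its source is $(0,(\tilde c-c)\tilde s)$ in (a) and $((\tilde b-b)\tilde s,0)$ in (b). Hence $s>\tilde s$ on $(0,T]$ and $z(T)\ge0$. By Proposition \ref{prop:horizon},
\begin{equation}\label{safe}
s>0\ \text{ on }[0,T+1],\qquad z(T+1)>0.
\end{equation}
Lower the common initial value of $z$ slightly, and call the new initial point $Q$. Then \eqref{safe} persists, but $\tilde s(T)<0$. The initial value $P(0)$ also gives \eqref{safe}, and so does every point of the segment from $P(0)$ to $Q$.

Apply the same thin perturbation at $0$ by $Q-P(0)$ to $P$ and $\tilde P$. By Propositions \ref{prop:thin} and \ref{prop:horizon}, for large $j$ the datum $P_j$ is subcritical and $\tilde P_j$ is supercritical. They have the same density and $\tilde w_j\ge w_j$, so (ii) fails.
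\end{proof}

\section{Asymptotic behaviour and the critical mass}

We return to the setting of \cite{CCZ}, with $k=1$, $\psi=0$ and $\gamma>0$, but with a general attraction. We assume that, for some $r>1$ and $p\ge2$,
\begin{equation}\label{conv}
K\in W^{3,r}_{\rm loc}(\R),\quad K(0)=0,\quad K''>0\text{ on }\R\setminus\{0\},\quad C^{-1}|x|^p\le K(x)\le C|x|^p\text{ for }|x|\ge1.
\end{equation}
Then $K''$ is locally H\"older continuous with some exponent $\vartheta\in(0,1)$, and $|K'(x)|\le C(1+|x|^{p-1})$.

The centre of mass solves $\bar\eta''+\gamma\bar\eta'=0$, so it converges exponentially fast. In the mass label, $X=\eta-\bar\eta$ satisfies
\begin{equation}\label{X}
X''+\gamma X'+\pa_\xi U(t,X)=2m-M,\qquad U(t,\xi)=\int_0^MK(\xi-X(t,n))\,dn.
\end{equation}
This is the damped Newton equation for
\[
E(X)=\frac12\iint K(X(m)-X(n))\,dm\,dn-\int(2m-M)X(m)\,dm.
\]
We recall the construction of the equilibrium; compare \cite{FR}. For $X$ of mean zero, Jensen's inequality gives $\iint K(X(m)-X(n))\ge M\int K(X)$. So $E$ is coercive, strictly convex and lower semicontinuous on the mean-zero subspace of $L^2$. It has a unique minimizer $X_\infty$, which lies in $L^p$ and satisfies
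\[
U_\infty'(X_\infty(m))=2m-M,\qquad U_\infty(\xi)=\int_0^MK(\xi-X_\infty(n))\,dn.
\]
Since $U_\infty'$ is an increasing homeomorphism of $\R$, the function $X_\infty$ is continuous and strictly increasing. It follows that $U_\infty\in C^2$, $U_\infty''>0$ and $X_\infty\in C^1$. By uniqueness the range of $X_\infty$ is symmetric, say $[-R,R]$. The equilibrium density satisfies
\begin{equation}\label{eq}
2\rho_\infty=K''\star\rho_\infty\quad\text{on }[-R,R],
\end{equation}
so it is positive and Lipschitz there. By scaling, $\rho_\infty=M\bar\rho$, where $\bar\rho$ and $R$ do not depend on $M$. Set
\[
c_\infty(x)=2\rho_\infty(X_\infty(m(x))),\qquad J_\infty=2\rho_0/c_\infty,\qquad\delta=\|X(0)-X_\infty\|_\infty+\|X'(0)\|_\infty.
\]
The next proof uses a modified energy of the kind employed in \cite{CCT,CCKT}.

\begin{proposition}\label{prop:asym}
Under \eqref{conv}, the solution of \eqref{lag} exists for all $t\ge0$, and at every label
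\begin{gather}
|X-X_\infty|+|X'|\le C\delta e^{-\mu t},\qquad|c-c_\infty|\le C\delta^\vartheta e^{-\mu t},\label{as1}\\
|J-J_\infty|\le C\big(|1-J_\infty|+|\pa_xu_0|+\delta^\vartheta\big)e^{-\mu t}.\label{as2}
\end{gather}
The constants $C,\mu>0$ depend on the datum only through upper bounds for $\delta$ and $\|\rho_0\|_\infty$.
\end{proposition}

\begin{proof}
Let $Y''+\gamma Y'+\nabla\cE(t,Y)=f$ in a Hilbert space. The quantity $e=\frac12|Y'|^2+\frac\gamma2\langle Y,Y'\rangle+\frac{\gamma^2}4|Y|^2+\cE$ has a positive definite quadratic part and satisfies
\begin{equation}\label{lyap}
e'=-\frac\gamma2|Y'|^2-\frac\gamma2\langle Y,\nabla\cE\rangle+\Big\langle f,Y'+\frac\gamma2Y\Big\rangle+\pa_t\cE.
\end{equation}
Suppose that $\cE$ is convex, independent of $t$, and has the minimum $\cE(0)=0$. If $\langle Y,\nabla\cE\rangle\ge\kappa|Y|^2$ along the solution, with $\kappa>0$, then
\begin{equation}\label{lyap2}
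e'\le-\mu e+C|f|^2.
\end{equation}

\noindent$\bullet$ {\bf Step 1} (Uniform bound). The energy $\frac12\|X'\|_2^2+E(X)$ is nonincreasing, so $\|X'\|_2+U(t,0)\le C$. Hence $|\pa_tU(t,X)|\le C(1+\|X\|_\infty^{p-1})$. By convexity, $X\pa_\xi U(t,X)\ge U(t,X)-C$ and $U(t,X)\ge MK(X)$. We apply \eqref{lyap} to \eqref{X} at a fixed label, with $\cE=U$ and $f=2m-M$. This gives
\[
e'\le-\mu e+C\big(1+\|X\|_\infty^{p-1}\big),\qquad\|X\|_\infty^p\le C\big(1+\max_me\big).
\]
The maximum $e_*$ of $e$ over $[0,T]\times[0,M]$ thus satisfies $e_*\le C+C(1+e_*)^{1-1/p}$. So $X$ is uniformly bounded and the solution is global.

\smallskip\noindent$\bullet$ {\bf Step 2} (Decay in $L^2$). Let $Y=X-X_\infty$. For $|m-n|\ge M/8$, the number $X_\infty(m)-X_\infty(n)$ stays away from $0$. The difference quotient of $K'$ between it and $X(m)-X(n)$ is then at least some $\kappa>0$. Since $Y$ has mean zero, $\iint(Y(m)-Y(n))^2=2M\|Y\|_2^2$, and the strip $|m-n|<M/8$ contributes at most $M\|Y\|_2^2$. Therefore
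\[
\langle Y,\nabla E(X)\rangle\ge\frac\kappa2\iint_{|m-n|\ge M/8}(Y(m)-Y(n))^2\,dm\,dn\ge\frac{\kappa M}2\|Y\|_2^2.
\]
Inequality \eqref{lyap2}, with $\cE(Y)=E(X_\infty+Y)-E(X_\infty)$ and $f=0$, gives $\|Y\|_2\le C\delta e^{-\mu t}$.

\smallskip\noindent$\bullet$ {\bf Step 3} (Pointwise decay). At a fixed label,
\[
Y''+\gamma Y'+U_\infty'(X_\infty+Y)-U_\infty'(X_\infty)=U_\infty'(X)-\pa_\xi U(t,X)=O(\|Y\|_2).
\]
Since $U_\infty''>0$, inequality \eqref{lyap2} gives the first bound in \eqref{as1}, after decreasing $\mu$. The second follows by H\"older continuity. Finally, $H=J-J_\infty$ solves $H''+\gamma H'+c_\infty H=(c_\infty-c)J$. Now \eqref{lyap2} reads $e'\le-\mu e+C\delta^{2\vartheta}e^{-2\mu t}(1+e)$, and Gronwall's inequality gives \eqref{as2}.
\end{proof}

\begin{corollary}\label{cor}
Assume \eqref{conv}. For every $M>0$, the set $\cG$ has nonempty interior. It is described by a condition \eqref{local} if and only if $K$ is quadratic on $(-L,L)$, and the condition is then \eqref{CCZ}. In particular, for $K=|x|^p/p$ with $p>2$ there is no such description, at any mass.
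\end{corollary}

\begin{proof}
By \eqref{as2}, the equilibrium is an interior point of $\cG$. Necessity follows from Remark \ref{rem:germ} and Theorem \ref{thm:main}. For sufficiency, it remains to show that every subcritical datum satisfies \eqref{CCZ} when $L<\infty$. The equilibrium is then uniform, with support of length $2M/c_0<L$. By \eqref{as1}, there is a least $t_1\ge0$ such that $|\Omega(t)|\le L$ for all $t\ge t_1$. At time $t_1$ the solution takes values in $\Sigma$, so $|\Omega(t_1)|<L$. Hence $t_1=0$.
\end{proof}

Although the local threshold is lost, the mass $1/4$ that separates the cases in \cite{CCZ} has an exact counterpart.

\begin{theorem}\label{thm:mass}
Assume \eqref{conv} and put $M_c=\gamma^2/(8\bar\rho(R))$. If $M>M_c$, every datum whose density vanishes at an endpoint of $\Omega_0$ is supercritical. If $M\le M_c$, there are subcritical data whose density vanishes at both endpoints.
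\end{theorem}

\begin{proof}
At an endpoint where $\rho_0=0$, the function $H=e^{\gamma t/2}J$ solves $H''+(c-\gamma^2/4)H=0$, and $c\to2M\bar\rho(R)$. If $M>M_c$, this limit exceeds $\gamma^2/4$. By Sturm's comparison theorem, $J$ changes sign.

Let $M\le M_c$. Take $\Omega_0=(-R,R)$, $u_0=0$ and $\rho_0=\lambda_\eps\rho_\infty\min\{1,d/\eps\}$, where $d=R-|x|$ and $\lambda_\eps\to1$ fixes the mass. As $\eps\to0$ we have $\delta\to0$, and $J_\infty\to1$ uniformly on $\{d\ge\eps\}$. For small $\eps$, \eqref{as2} gives $J>0$ on $\{d\ge\eps\}$ for all times, and $|J|\le C$ everywhere.

Let $d(x)\le\eps$. The mass between $x$ and the nearest endpoint is at most $C\eps\rho_0(x)$. Since $c_\infty$ is Lipschitz in the mass label, $c_\infty(x)\le\gamma^2/4+C\eps\rho_0(x)$. Put $\nu=\min\{\mu,\gamma\}/4$, $\ell(t)=\gamma/2-\nu e^{-\mu t}$ and $V=J'+\ell J$. Then
\[
V'+(\gamma-\ell)V=2\rho_0+\big(\ell'+\ell(\gamma-\ell)-c\big)J.
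\]
By \eqref{as1}, for small $\eps$,
\[
\ell'+\ell(\gamma-\ell)-c\ge\frac{\gamma^2}4+\frac{\nu\mu}2e^{-\mu t}-c\ge-C\eps\rho_0.
\]
While $J>0$ we therefore have $V'+(\gamma-\ell)V\ge(2-C\eps)\rho_0\ge0$. Since $V(0)=\ell(0)>0$, it follows that $V>0$. Hence $J\ge e^{-\gamma t/2}$ for all $t\ge0$.
\end{proof}

\begin{remark}
For $K=|x|^p/p$ with $p=2,3,4$, equation \eqref{eq} can be solved by hand. For $p=2$, $\bar\rho=1/2$ and $M_c=\gamma^2/4$. For $p=3$, $\bar\rho$ is a multiple of $\cosh(\sqrt2x)$, with $\bar\rho(R)=R$ and $\sqrt2R\tanh(\sqrt2R)=1$, so $M_c\approx0.147\gamma^2$. For $p=4$, $\bar\rho=\frac32(x^2+R^2/\sqrt5)$ with $R^{-3}=1+3/\sqrt5$, so $M_c\approx0.102\gamma^2$.
\end{remark}

\appendix
\section{Local-in-time classical solutions and invariant sets}

\begin{theorem}\label{thm:A}
For data \eqref{data}, system \eqref{lag} has a unique maximal solution in $C(\ob)^2$, defined on an open interval containing $0$ and depending continuously on the initial values. It can be continued as long as $\max\eta-\min\eta$ stays bounded, and it is global if the kernels are bounded. The functions $\eta$, $\omega$ and $\eta'$ are $C^1$ in $(t,x)$, and \eqref{JN} holds. The unique classical solution of \eqref{main} is given by this solution for as long as $J>0$.
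\end{theorem}

\begin{proof}
Since $\Psi$ and $K'$ are $C^1$, the right side of \eqref{lag} is Lipschitz on bounded sets of $C(\ob)^2$. It is globally Lipschitz if the kernels are bounded, and its nonlinear terms are bounded in terms of $\max\eta-\min\eta$. The first two statements follow from Picard's theorem.

Now regard $\eta(t,y)$ in the integrals as known. Then $(\eta,\omega)(\cdot,x)$ solves a planar differential equation whose right side is $C^1$ in the unknowns and in $x$, with initial values that are $C^1$ in $x$. This gives the regularity and \eqref{JN}. While $J>0$, the Poisson force at $\eta(t,x)$ equals $k(2m(x)-M)$. Differentiating the first equation of \eqref{lag} in time then shows that \eqref{lag} is equivalent to \eqref{main}.
\end{proof}

We also used the flow-invariance theorem of Nagumo and Brezis \cite{Br}, for a constant vector field. We include the standard proof of this case.

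\begin{proposition}\label{prop:brezis}
Let $\mathcal V$ be an open subset of a Banach space, let $\mathcal Z$ be closed in $\mathcal V$, and let $Y$ be a vector. Suppose that $\operatorname{dist}(Q+tY,\mathcal Z)=o(t)$ as $t\downarrow0$ for every $Q\in\mathcal Z$. If $P\in\mathcal Z$ and $P+[0,T]Y\subset\mathcal V$, then $P+TY\in\mathcal Z$.
\end{proposition}

\begin{proof}
Take $\delta>0$ so small that the closed $\delta T$-neighbourhood of the segment lies in $\mathcal V$. Order $[0,T]\times\mathcal Z$ by setting $(t,Q)\preceq(\tilde t,\tilde Q)$ if $\|\tilde Q-Q-(\tilde t-t)Y\|\le\delta(\tilde t-t)$. Every chain above $(0,P)$ is Cauchy, and its limit is an upper bound. So there is a maximal element $(t,Q)$ above $(0,P)$, and the hypothesis forces $t=T$. Thus $\operatorname{dist}(P+TY,\mathcal Z)\le\delta T$, and we let $\delta\to0$.
\end{proof}

\end{document}
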